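\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\p}{\partial}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}

\title[Exact Merger Trees]{Existence of Exact Merger Trees in the Extended Press--Schechter Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The extended Press--Schechter model prescribes the mean number of progenitors of a dark matter halo, for every mass and every earlier time. A long-standing question is whether these means are those of a random tree in which each realization conserves mass. Such a tree was known in closed form for white noise, and had been approached numerically for other spectra. We construct one, with the branching property, for every nonincreasing power spectrum and every ordered family of collapse barriers that are nondecreasing and convex in the standard deviation. For spherical collapse and monotone spectra the condition is also necessary. In particular, if $P(k)=k^n$ with $n>-3$, exact trees exist if and only if $n\le 0$.
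\end{abstract}

\maketitle

\section{Introduction}

Read backwards in time, the assembly of a dark matter halo is a fragmentation process. Its genealogy, called the merger tree, is the basic input of semi-analytic models of galaxy formation. This paper deals with the existence of merger trees in the standard analytic theory, the extended Press--Schechter (EPS) model \cite{PS,BCEK,LC93}.

Let $S(M)$ be the variance of the initial density field smoothed on the mass scale $M$. Time is measured by the collapse threshold, so that it increases towards the past. In its simplest form, the model states that a halo of mass $M$ at time $t$ has on average
\begin{equation}\label{eps}
\frac Mm\,\frac{r-t}{\sqrt{2\pi}\,(S(m)-S(M))^{3/2}}
\exp\left(-\frac{(r-t)^2}{2(S(m)-S(M))}\right)|S'(m)|\,dm
\end{equation}
progenitors of mass in $dm$ at time $r>t$. This formula is obtained by following one particle. It does not say how the progenitors fit together, nor even that they can. The problem is to find a random tree that has the means \eqref{eps} at all times and conserves mass in every realization; see \cite{SLKD} for this formulation and \cite{JvdB} for a review. The closest earlier results are the following.

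\begin{itemize}
\item For white noise, $S(M)=1/M$, the problem is solved by Sheth and Pitman \cite{SP}. The tree is binary. It is the fragmentation of Aldous and Pitman \cite{AP}, whose time reversal is the additive coalescent.

\item For other spectra, Lacey and Cole \cite{LC93} met two difficulties. Their binary merger rate is not symmetric in the two masses, which was regarded in \cite{BKH} as an inconsistency of the model. Moreover, for $P(k)=k^n$ with $n>0$, their density of formation times takes negative values (see \cite[Section 2.4]{LC94}).

\item Several algorithms relax one of the requirements. Mass is conserved approximately in \cite{KW}, the means are approximate in \cite{SK}, and the first algorithm of \cite{SL} uses non-integer numbers of progenitors.

\item Following a remark in \cite{SP}, Neistein and Dekel \cite{ND} explained the asymmetry by mergers of more than two haloes. They obtained consistent rates for a cold dark matter spectrum by integrating differential equations numerically. Zhang, Fakhouri and Ma \cite{ZFM} gave consistent algorithms at finite time step and mass resolution, one of which conserves mass. Trees for ellipsoidal collapse \cite{SMT} are simulated in \cite{MGS,ZFM}, and \cite{Ka,PB} contain recent numerical schemes.
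\end{itemize}

These computations are good evidence for the spectra on which they were run. To our knowledge, however, existence had not been proved for any spectrum other than white noise.

We prove it here for all nonincreasing spectra and for a large class of barriers, with no time step and no mass cutoff (Theorem \ref{thm:exist}). For monotone spectra and spherical collapse, it follows that the negative probabilities of Lacey and Cole are the only obstruction (Corollary \ref{cor}). The rule for a merger is explicit. A halo is cut into two pieces, or into the three sides of a random triangle, and the small pieces are then cut again at uniform points with a prescribed probability. The main point is to show that this prescribed number lies in $[0,1]$.

\section{Assumptions and Main Results}

\subsection{Representation by first passage times}

We fix $M_0>0$ and $t_0>0$. The variance $S:(0,M_0]\to(0,\infty)$ is continuous and strictly decreasing. We write $S_0=S(M_0)$ and $S_\infty=S(0+)\le\infty$. Our assumption on the spectrum is
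\begin{equation}\label{hyp:S}
v\mapsto S(1/v)\ \hbox{ is concave on } [1/M_0,\infty).
\end{equation}
For the sharp filter in Fourier space, $S(M)$ is proportional to $\int_0^{k_M}P(k)k^2dk$, with $k_M^3$ proportional to $1/M$. The derivative of $S(1/v)$ is then proportional to $P$, and \eqref{hyp:S} says that the power spectrum is nonincreasing on the scales concerned.

Collapse is described by a barrier $b\in C^2([S_0,\infty)\times[t_0,\infty))$ such that
\begin{gather}
\p_tb(s,t)>0\quad\hbox{and}\quad \lim_{t\to\infty}b(s,t)=\infty\qquad\hbox{for } S_0\le s<S_\infty,\label{hyp:b1}\\
\sigma\mapsto b(\sigma^2,t)\ \hbox{ is nondecreasing and convex for every } t.\label{hyp:b2}
\end{gather}
Condition \eqref{hyp:b1} means that the barriers at different times are ordered. Spherical collapse is the case $b(s,t)=t$.

Given $M\le M_0$ and $t\ge t_0$, let $(W_s)_{s\ge S(M)}$ be a Brownian motion started from $b(S(M),t)$. For $r\ge t$ we set
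$$
T_r=\inf\{s\ge S(M);\ W_s>b(s,r)\},\qquad
X_r=\begin{cases}S^{-1}(T_r)&\hbox{if }T_r<S_\infty,\\ 0&\hbox{otherwise.}\end{cases}
$$
The process $X$ starts from $M$ and is nonincreasing and right continuous. It inherits the strong Markov property from $W$. We call it the tagged mass: in the EPS model, $X_r$ is the mass of the progenitor that contains a randomly chosen particle. The value $0$ stands for diffuse matter.

As in \cite{Be02}, we encode a tree by nested open sets.

\begin{definition}
A merger tree rooted at $(M,t)$ is a random nonincreasing family $(O_r)_{r\ge t}$ of open sets with $O_t=(0,M)$. The progenitors at time $r$ are the components of $O_r$, and their masses $M_i(r)$ are their lengths. The tree is \emph{exact} if
\begin{equation}\label{exact}
\E\sum_i M_i(r)\,\varphi(M_i(r))=M\,\E\,\varphi(X_r)
\end{equation}
for all $r\ge t$ and all Borel functions $\varphi\ge0$ with $\varphi(0)=0$.
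\end{definition}

For spherical collapse, \eqref{exact} is Formula \eqref{eps}.

\subsection{Existence and non existence}

\begin{theorem}\label{thm:exist}
Suppose that \eqref{hyp:S}, \eqref{hyp:b1} and \eqref{hyp:b2} hold. Then for all $M\le M_0$ and $t\ge t_0$ there is an exact merger tree rooted at $(M,t)$. The laws $\P_{M,t}$ of these trees have the following properties.

(i) Given the tree up to a time $r$, the subtrees of the progenitors at time $r$ are independent. Up to translation, their laws are $\P_{M_i(r),r}$.

(ii) If $X_r>0$ almost surely for each $r$, then almost surely $\sum_iM_i(r)=M$ for all $r\ge t$. This is the case for spherical collapse when $S_\infty=\infty$.
\end{theorem}

By (i), the EPS formula holds between any two times. When $X_r$ may vanish, the model itself prescribes a diffuse mass of mean $M\,\P(X_r=0)$, and this is the mass left outside $O_r$.

The next statement extends the observation of Lacey and Cole beyond power laws, and rests on their counting argument.

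\begin{theorem}\label{thm:non}
Suppose that $b(s,t)=t$, and that $v\mapsto S(1/v)$ is convex and not affine on $[1/M,2/M]$. If $r-t>0$ is small enough, then no random family of masses with $\sum_iM_i(r)\le M$ satisfies \eqref{exact} at time $r$.
\end{theorem}

\begin{corollary}\label{cor}
Suppose that $b(s,t)=t$, and that $v\mapsto S(1/v)$ is either convex or concave. Then exact trees exist for all $M\le M_0$ if and only if it is concave. For $P(k)=k^n$ with $n>-3$, that is for $S(M)=M^{-(n+3)/3}$, they exist if and only if $n\le0$.
\end{corollary}

\begin{remark}
Let $\alpha(M)=-d\log S/d\log M$. The derivative of $S(1/v)$ equals $\alpha(M)MS(M)$. Hence \eqref{hyp:S} holds, whatever the filter, if $\alpha$ is nondecreasing and at most $1$. This is the usual shape of smooth cold dark matter spectra on halo scales. We do not classify the non monotone spectra.
\end{remark}

The paper is organized as follows. In Section \ref{sec:jump} we compute the jump rates of the tagged mass. In Section \ref{sec:inf} we find a mass conserving rule for a single merger that has these rates. The main results are proved in Section \ref{sec:proof}, and Section \ref{sec:rem} contains some remarks and examples. A lemma on Brownian survival probabilities is postponed to the appendix.

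\section{Jump rates of the tagged mass}\label{sec:jump}

We assume \eqref{hyp:S}--\eqref{hyp:b2} in this section. For $\mu\in C^1([0,\infty))$ and a continuous path $e$, we define
\begin{equation}\label{def:F}
Z^\mu_h(e)=\exp\left(\int_0^h\mu\,de-\frac12\int_0^h\mu^2\right),\qquad
F^\mu(h)=\E\,\frac{Z_h^\mu(R)}{R_h}.
\end{equation}
Here $R$ is a three dimensional Bessel process started from $0$, and $\int\mu\,de$ is defined by integration by parts. For instance $F^0(h)=\sqrt{2/(\pi h)}$.

We write $F_{s,t}$ for $F^\mu$ when $\mu(h)=\p_sb(s+h,t)$. By \eqref{hyp:b2}, the function
$$
\sqrt h\,\mu(h)=\sqrt{\frac h{s+h}}\ \sqrt{s+h}\;\p_sb(s+h,t)
$$
is nonnegative and nondecreasing. Lemma \ref{lem:F} in the appendix then shows that $F_{s,t}^{-2}$ is concave and nondecreasing. We set, for $u>0$,
\begin{equation}\label{def:f}
f_{M,t}(u)=\p_tb(S(M),t)\ F_{S(M),t}\left(S\Big(\frac M{1+u}\Big)-S(M)\right).
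\end{equation}
By \eqref{hyp:S}, the function $f=f_{M,t}$ has the following property:
\begin{equation}\label{hyp:f}
f^{-2}\ \hbox{ is positive, nondecreasing and concave on }(0,\infty).
\end{equation}
In particular $f$ is nonincreasing and $\sqrt u f(u)$ is nondecreasing. To any function satisfying \eqref{hyp:f} we associate a measure $Q$ on $[0,1)$ and a density $N$ on $(0,1)$ by
\begin{equation}\label{def:Q}
Q([0,x])=f\Big(\frac1x-1\Big),\qquad Q(dx)=f(\infty)\,\delta_0(dx)+xN(x)\,dx.
\end{equation}
The measure associated to $f_{M,t}$ is denoted $Q_{M,t}$, and $Q_{0,t}=0$. We notice that
\begin{equation}\label{bound}
\int(1-x)\,Q(dx)=\int_0^\infty\frac{f(u)}{(1+u)^2}\,du\le 3f(1).
\end{equation}

\begin{lemma}\label{lem:jump}
Almost surely, for all $t_1>t$,
\begin{equation}\label{purejump}
M=X_{t_1}+\sum_{t<r\le t_1}(X_{r-}-X_r).
\end{equation}
Moreover, for every Borel function $\Psi\ge0$,
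\begin{equation}\label{comp}
\E\sum_{r:\,X_r<X_{r-}}\Psi\Big(r,X_{r-},\frac{X_r}{X_{r-}}\Big)
=\E\int_t^\infty\!\!\int\Psi(r,X_r,x)\,Q_{X_r,r}(dx)\,dr .
\end{equation}
\end{lemma}

\begin{proof}
For $S(M)\le s<S_\infty$, let $\tau_s$ be the smallest $r\ge t$ such that $W\le b(\cdot,r)$ on $[S(M),s]$. By \eqref{hyp:b1}, $\tau$ is continuous and nondecreasing, and $T\wedge S_\infty$ is its right continuous inverse. The process $Y_s=b(s,\tau_s)-W_s$ is nonnegative, and $\tau$ increases only when $Y=0$. We have $Y=\beta+L$, where $\beta$ and $L$ start from $0$ and
$$
d\beta_s=\p_sb(s,\tau_s)\,ds-dW_s,\qquad dL_s=\p_tb(s,\tau_s)\,d\tau_s .
$$
Hence $Y$ is the Skorokhod reflection of $\beta$.

We fix $s_*<S_\infty$ and $t_*>t$, and we stop when $s$ exceeds $s_*$ or $\tau_s$ exceeds $t_*$. The drift of $\beta$ is then bounded. By Girsanov's theorem, $\beta$ is a stopped Brownian motion under an equivalent probability $\P^0$, and the density process of $\P$ with respect to $\P^0$ is
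$$
D_s=\exp\left(\int_{S(M)}^s\p_sb(y,\tau_y)\,d\beta_y-\frac12\int_{S(M)}^s\p_sb(y,\tau_y)^2\,dy\right).
$$
It follows that $\{Y=0\}$ has zero Lebesgue measure, and that the jump intervals of $T$ are the excursion intervals of $Y$. By \eqref{hyp:S}, $S^{-1}$ is locally Lipschitz on $[S_0,S_\infty)$. The closed range of $X$ lies in $\{0\}\cup S^{-1}(\{Y=0\})$, so it is a null set. This proves \eqref{purejump}.

Let $e_g$ be the excursion of $Y$ that starts at $g$, and $\zeta_g$ its length. Since $\tau$ is constant during this excursion, we have $D_{g+h}=D_gZ_h^\mu(e_g)$ on $\{\zeta_g>h\}$, with $\mu=\p_sb(g+\cdot,\tau_g)$. Under $\P^0$, the excursions have the compensator $dL_s\,\mathbf n(de)$, and It\^o's measure satisfies
$$
\mathbf n[G;\ \zeta>h]=\E[G(R)/R_h]
$$
for functionals $G\ge0$ of the path on $[0,h]$; see \cite[Chapter XII]{RY}. Therefore, if $\psi\ge0$ vanishes outside $\{s\le s_*-h,\ r\le t_*\}$,
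\begin{align*}
\E\sum_g\psi(g,\tau_g)1_{\zeta_g>h}
&=\E^0\sum_g\psi(g,\tau_g)D_{g+h}1_{\zeta_g>h}\\
&=\E^0\int\psi(s,\tau_s)D_sF_{s,\tau_s}(h)\,dL_s\\
&=\E\int\psi(T_r,r)\,F_{T_r,r}(h)\,\p_tb(T_r,r)\,dr .
\end{align*}
The first equality holds because the times $g+h$ with $\zeta_g>h$ form a sequence of stopping times. We now let $s_*\to S_\infty$ and $t_*\to\infty$. For $s+h<S_\infty$, we have shown that $T$ makes jumps larger than $h$ from $(s,r)$ at the rate $\p_tb(s,r)F_{s,r}(h)$. This rate is continuous in $h$, and its limit as $s+h\to S_\infty$ is the rate at which $X$ jumps to $0$. By \eqref{def:f}, \eqref{def:Q} and a monotone class argument, this is \eqref{comp}.
\end{proof}

\section{Explicit solution of the infinitesimal problem}\label{sec:inf}

Let $\mathcal S$ be the set of sequences $x_1\ge x_2\ge\dots\ge0$ such that $x_0:=1-\sum_{i\ge1}x_i\ge0$. The $x_i$ are the mass fractions of the progenitors in one merger, and $x_0$ is the diffuse fraction. The aim of this section is the following result.

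\begin{proposition}\label{prop:nu}
If $f$ satisfies \eqref{hyp:f}, there is a $\sigma$-finite measure $\nu$ on $\mathcal S$ such that, for all Borel functions $\varphi\ge0$,
\begin{equation}\label{nu}
\int_{\mathcal S}\Big(x_0\varphi(0)+\sum_{i\ge1}x_i\varphi(x_i)\Big)d\nu=\int\varphi\,dQ .
\end{equation}
\end{proposition}

This is a perfect packing problem for items of density $N$. Probability distributions that can be packed perfectly were characterized by Rhee \cite{Rh}, and packings by pairs and triples are familiar devices in that subject \cite{CL}. Here the density has infinite mass and need not be monotone, and we build the packing directly.

\subsection{An inequality for the flux}

A progenitor of size $1-y>1/2$ leaves a gap of size $y$. For $0<z\le1/2$, we compare the mass of the pieces smaller than $z$ with that of the gaps smaller than $z$:
\begin{equation}\label{def:J}
J(z)=Q([0,z])-\int_0^zyN(1-y)\,dy,\qquad \kappa=J(1/2).
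\end{equation}
In the variable $u=z/(1-z)\in(0,1]$, this reads
\begin{equation}\label{Ju}
J(z)=f(1/u)-H(u),\qquad H(u)=\int_0^uw|f'(w)|\,dw=\int_0^uf-uf(u).
\end{equation}
Thus $\kappa=2f(1)-\int_0^1f$. Since $f(w)\le f(1)/\sqrt w$ on $(0,1)$, we have $\kappa\ge0$.

\begin{lemma}\label{lem:key}
If $f$ satisfies \eqref{hyp:f}, then for almost every $z\in(0,1/2)$,
\begin{equation}\label{key}
zJ'(z)-2J(z)\le 8\kappa z^3 .
\end{equation}
\end{lemma}

\begin{proof}
Let $g=f^{-2}$. We fix $u=z/(1-z)\in(0,1)$ such that $g$ is differentiable at $u$ and at $1/u$. Since $z\,d/dz=u(1+u)\,d/du$, the left hand side of \eqref{key} equals
\begin{equation}\label{Delta}
\Delta=\Big[\frac{1+u}u|f'(1/u)|-2f(1/u)\Big]-u^2(1+u)|f'(u)|+2H(u).
\end{equation}
Both sides of \eqref{key} are linear in $f$, so we may assume that $g(u)=u$. We define $c\in[0,1]$ and $d,\rho>0$ by
$$
d^2=g(1)=u+c(1-u),\qquad \rho^2=u^2+c(1-u^2).
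$$
Then $c\le\rho^2\le d^2\le1$ and $1-\rho^2=(1+u)(1-d^2)$. We compare $g$ with the broken line $\bar g(w)=\min(w,\,u+c(w-u))$. By concavity,
$$
g\ge\bar g\ \hbox{ on }(0,1],\qquad g'(u)\ge c,\qquad g(1/u)\le\bar g(1/u)=\rho^2/u .
$$
The first two inequalities give $H(u)\le\sqrt u$, $|f'(u)|\ge c/(2u^{3/2})$, and
\begin{equation}\label{kappa}
\kappa\ge\frac2d-2\sqrt u-\frac{2(1-u)}{d+\sqrt u}
=\frac{2\sqrt u\,(1-d^2)}{d(d+\sqrt u)}\ge\sqrt u\,(1-d^2).
\end{equation}

We turn to the bracket in \eqref{Delta}. Let $y=g(1/u)$ and $k=(1+u)/(1-u)$. By concavity $g'(1/u)\le u(y-d^2)/(1-u)$, so the bracket is at most
$$
G(y)=\frac k2\,(y-d^2)\,y^{-3/2}-2y^{-1/2}.
$$
The function $G$ is increasing on $(0,d^2/u]$. Indeed $k(1-3u)\le1$, and on this interval
$$
y^{3/2}G'(y)=1+\frac k4\Big(\frac{3d^2}y-1\Big)\ge1-\frac k4(1-3u)>0 .
$$
We may thus replace $y$ by $\rho^2/u$, for which $y-d^2=c(1-u)/u$. We obtain
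$$
\Delta\le\sqrt u\left(\frac{(1+u)c}2\Big(\frac1{\rho^3}-1\Big)-2\Big(\frac1\rho-1\Big)\right).
$$
Using first $c\le\rho^2$ and then $\rho(1+\rho)\le2$, we deduce
\begin{align*}
\Delta&\le\sqrt u\,(1-\rho^2)\left(\frac{1+u}2-\frac{3-u}{2\rho(1+\rho)}\right)\\
&\le\sqrt u\,(1-d^2)\,\frac{(1+u)(3u-1)}4 .
\end{align*}
In view of \eqref{kappa}, and since $z=u/(1+u)$, it only remains to check that
$$
(3u-1)(1+u)^4\le32u^3,\qquad 0<u\le1 .
$$
This is clear for $u\le1/3$, and equality holds at $u=1$. On $(1/3,1]$, the logarithmic derivative of the quotient of the left side by the right side is
$$
\frac{6u^2-7u+3}{u(1+u)(3u-1)}>0,
$$
and the lemma follows.
\end{proof}

\subsection{The rule for one merger}

\begin{proof}[Proof of Proposition \ref{prop:nu}]
For $0<z\le1/2$ we define
$$
\Lambda(z)=\frac{J(z)}{z^2}-8\kappa z,\qquad
A(z)=-z\Lambda'(z)=\frac{8\kappa z^3+2J(z)-zJ'(z)}{z^2}.
$$
By Lemma \ref{lem:key}, $A\ge0$ almost everywhere. The function $\Lambda$ is locally absolutely continuous, $\Lambda(1/2)=0$, and $J'(z)=z(N(z)-N(1-z))$. Hence
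\begin{equation}\label{balance}
N(z)+A(z)=N(1-z)+24\kappa z+2\int_z^{1/2}A(x)\,\frac{dx}x .
\end{equation}
This is a stationary fragmentation equation for $A$, with a source and the uniform kernel. Its Mellin symbol $1-2/\xi$ is rational in the Mellin variable $\xi$, which is why $A$ has a closed form.

We put $p=A/(N+A)$ where $A>0$, and $p=0$ elsewhere. We cut a unit mass into \emph{final} and \emph{pending} pieces as follows.

\begin{itemize}
\item[(a)] At rate $N(1-y)\,dy$, $0<y<1/2$, it is cut into a final piece $1-y$ and a pending piece $y$.
\item[(b)] At rate $\kappa$, it is cut into three pending pieces, uniformly distributed on the triangle $\{y_1+y_2+y_3=1,\ y_i<1/2\}$.
\item[(c)] In both cases, each pending piece of size $z$ is independently cut at a uniform point into two pending pieces with probability $p(z)$. Otherwise it becomes final. This step is repeated indefinitely.
\end{itemize}

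Let $\nu$ be the resulting measure on the ranked sequences of final pieces. By (a), the final pieces larger than $1/2$ have density $N$.

In (b), each $y_i$ has density $8y$ on $(0,1/2)$. The pieces that are pending after $j$ steps of type (c) therefore have the density $\pi_j$, where
$$
\pi_0(z)=N(1-z)+24\kappa z,\qquad \pi_{j+1}(z)=2\int_z^{1/2}p(x)\pi_j(x)\,\frac{dx}x .
$$
On each interval $[\delta,1/2]$ with $\delta>0$, this is a Volterra iteration with a bounded kernel. So $\pi=\sum_j\pi_j$ is the unique integrable solution on that interval of
$$
\pi(z)=\pi_0(z)+2\int_z^{1/2}p(x)\pi(x)\,\frac{dx}x .
$$
By \eqref{balance}, $\pi=N+A$. The final pieces smaller than $1/2$ thus have density $(1-p)\pi=N$.

Finally, $x_0$ is the mass of the initial pending pieces minus that of the final pieces smaller than $1/2$. Both have finite integrals, and by \eqref{def:J},
\begin{align*}
\int x_0\,d\nu&=\int_0^{1/2}z\big(\pi_0(z)-N(z)\big)dz\\
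&=\int_0^{1/2}zN(1-z)\,dz+\kappa-Q((0,1/2])=Q(\{0\}).
\end{align*}
This proves \eqref{nu}.
\end{proof}

\section{Proof of the main results}\label{sec:proof}

\subsection{Proof of Theorem \ref{thm:exist}}

Mergers occur at an infinite rate, and their law depends on both mass and time. We therefore build the tree one branch at a time, in the manner of the cell systems of Bertoin \cite{Be17} and the bead splitting of Pitman and Winkel \cite{PW}.

\emph{Step 1. Construction.} Let $\nu_{M,t}$ be the measure built from $f_{M,t}$ in Proposition \ref{prop:nu}. The formulas are explicit, so it depends measurably on $(M,t)$. Under $\nu_{M,t}$, we pick an index $i\ge0$ with probability $x_i$. We let $x=x_i$ if $i\ge1$ and $x=0$ if $i=0$, and we let $\mathbf y=(x_j)_{j\ge1,\,j\ne i}$. By \eqref{nu}, $x$ is distributed as $Q_{M,t}$. The pair $(x,\mathbf y)$ is thus distributed as $Q_{M,t}(dx)K_{M,t}(x,d\mathbf y)$, for a probability kernel $K$ that is measurable in $(M,t,x)$ \cite[Theorem 1.25]{Kal}.

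We have $\sum_jy_j\le1-x$. Since the piece $x_j$ is left unpicked with probability $1-x_j$, \eqref{nu} also gives, for $\varphi\ge0$ with $\varphi(0)=0$,
\begin{equation}\label{side}
\iint\sum_jy_j\varphi(y_j)\,K_{M,t}(x,d\mathbf y)\,Q_{M,t}(dx)=\int(1-x)\varphi(x)\,Q_{M,t}(dx).
\end{equation}

A branch born at time $t$ on an interval $(c,c+M)$ runs a copy of $X$ from $(M,t)$. At time $r$ it occupies $(c,c+X_r)$. At each jump time $r$, it draws $\mathbf y$ from $K_{X_{r-},r}(X_r/X_{r-},\cdot)$, independently given $X$. It then gives birth to branches of masses $y_jX_{r-}$, placed on consecutive subintervals of $(c+X_r,c+X_{r-})$. Given their initial data, these evolve independently by the same rules.

We start from one branch on $(0,M)$, of generation $0$. There are countably many branches. Those born no later than $r$ occupy disjoint open intervals at time $r$, and we call $O_r$ their union. The sets $O_r$ are nested, and their components are the nonempty occupied intervals.

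\emph{Step 2. Exactness.} We fix $t_1>t_0$, $\delta>0$, and a bounded Borel function $\varphi\ge0$ that vanishes on $[0,\delta)$. For $t\le t_1$, let $M\,m_k(M,t)$ be the expected contribution of the generations $0,\dots,k-1$ to $\sum_iM_i(t_1)\varphi(M_i(t_1))$. We also set
$$
a(M,t)=\frac1M\,\E\big[X_{t_1}\varphi(X_{t_1})\big],\qquad m(M,t)=\E\,\varphi(X_{t_1}).
$$
All these functions are taken equal to $0$ at $M=0$. For such a function $\psi\ge0$, we define
\begin{align}
\mathcal K\psi(M,t)&=\frac1M\,\E\int_t^{t_1}X_r\int(1-x)\,\psi(xX_r,r)\,Q_{X_r,r}(dx)\,dr\label{K1}\\
&=\frac1M\,\E\sum_{t<r\le t_1}(X_{r-}-X_r)\,\psi(X_r,r).\label{K2}
\end{align}
The two expressions agree by \eqref{comp}.

We decompose the tree along its first branch. By \eqref{comp}, \eqref{side} and \eqref{K1},
$$
m_0=0,\qquad m_{k+1}=a+\mathcal Km_k .
$$
On the other hand, we multiply \eqref{purejump} by $\varphi(X_{t_1})$ and apply the strong Markov property at the jump times. By \eqref{K2},
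$$
m=a+\mathcal Km .
$$
It follows that $m-m_k=\mathcal K^km$.

The functions $\mathcal K^km$ vanish for $M<\delta$. The function $f_{M,t}(1)$ is continuous, so $3f_{M,t}(1)\le C$ on $[\delta,M_0]\times[t_0,t_1]$ for some constant $C$. Then \eqref{bound}, \eqref{K1} and an induction give
$$
0\le\mathcal K^km(M,t)\le\|\varphi\|_\infty\frac{C^k(t_1-t)^k}{k!}\longrightarrow0 .
$$
Hence $m_k\to m$, which is \eqref{exact} for our function $\varphi$. The general case follows by monotone convergence.

\emph{Step 3. Properties (i) and (ii).} We condition on the history of all the branches up to time $r$. By the Markov property of $X$, applied generation by generation, the branches present at time $r$ continue independently. Each of them, with its future descendants, behaves as a branch born at time $r$ on its current interval. This conditional law depends only on $O_r$, and (i) follows.

If $X_r>0$ almost surely, then \eqref{exact} with $\varphi=1_{(0,\infty)}$ gives $\E|O_r|=M$. Since $|O_r|\le M$, we have $|O_r|=M$ almost surely. By monotonicity this holds for all $r$ simultaneously, which proves (ii). \qed

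\subsection{Proof of Theorem \ref{thm:non} and Corollary \ref{cor}}

At most one progenitor can be heavier than $M/2$. Let $\varepsilon=r-t$ and $U=M/X_r-1$, and let $g(u)=S(M/(1+u))-S(M)$. By the reflection principle,
$$
\P(U>u)=\operatorname{erf}\Big(\frac{\varepsilon}{\sqrt{2g(u)}}\Big).
$$
If \eqref{exact} holds at time $r$, the mean number of progenitors heavier than $M/2$ is
$$
n_\varepsilon=\E[1+U;\ U<1]=1+\int_0^1\P(U>u)\,du-2\,\P(U>1).
$$
The function $g$ is convex and not affine on $[0,1]$, and $g(0)=0$. Thus $g(u)<ug(1)$ on $(0,1)$, and by Fatou's lemma
$$
\liminf_{\varepsilon\to0}\frac{n_\varepsilon-1}\varepsilon\ge\sqrt{\frac2\pi}\left(\int_0^1\frac{du}{\sqrt{g(u)}}-\frac2{\sqrt{g(1)}}\right)>0 .
$$
So $n_\varepsilon>1$ for small $\varepsilon$, which is impossible. This proves Theorem \ref{thm:non}.

If $S(1/v)$ is concave, Theorem \ref{thm:exist} applies. If it is convex and not concave, it fails to be affine on some interval $[1/M,2/M]$, and Theorem \ref{thm:non} applies. This proves Corollary \ref{cor}. \qed

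\section{Further remarks on the construction}\label{sec:rem}

\subsection{The number of progenitors in a merger}

Step (c) may produce arbitrarily many pieces. It is shown in \cite{ND} that two pieces do not suffice. In fact no fixed number does.

\begin{proposition}
Suppose that $b(s,t)=t$, that \eqref{hyp:S} holds, that $S_\infty=\infty$, and that $mS(m)\to0$ as $m\to0$. Let $\nu$ satisfy \eqref{nu} with $Q=Q_{M,t}$. Then $\nu(x_{k+1}>0)>0$ for every $k\ge2$.
\end{proposition}

\begin{proof}
Suppose that $x_{k+1}=0$ almost everywhere. Since $Q(\{0\})=0$, we also have $x_0=0$. If one piece lies in $[z,1/2]$, the largest piece then lies in $[1/k,1-z]$. Hence, as $z\to0$,
$$
\int_z^{1/2}N\le k\int_{1/k}^{1-z}N\le k^2f\Big(\frac z{1-z}\Big)=\mathcal O(z^{-1/2}).
$$
Summing over dyadic intervals gives $Q([0,z])=\mathcal O(z^{1/2})$. But
$$
Q([0,z])=\sqrt{2/\pi}\,\big(S(zM)-S(M)\big)^{-1/2},
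$$
and this contradicts $zS(zM)\to0$.
\end{proof}

\subsection*{Example 1: scale free spectra}

For $b(s,t)=t$ and $S(M)=M^{-\alpha}$ with $0<\alpha\le1$, we find
$$
N(x)=\frac{\alpha M^{\alpha/2}}{\sqrt{2\pi}}\ \frac{x^{\alpha/2-2}}{(1-x^\alpha)^{3/2}},
$$
so that $\nu_{M,t}$ is $M^{\alpha/2}$ times a fixed measure. If $\alpha=1$, then $N(x)=N(1-x)$, and $J$, $\kappa$ and $A$ vanish. Only step (a) remains, and we recover the binary rates of \cite{SP,AP}. If $\alpha<1$, then $\kappa>0$, and mergers with no progenitor heavier than $M/2$ occur at the rate $\kappa$.

\subsection*{Example 2: ellipsoidal collapse}

The barriers of \cite{SMT} have the form
$$
b(s,t)=\sqrt q\,t\left(1+\eta\Big(\frac s{qt^2}\Big)^\gamma\right),\qquad q,\eta>0 .
$$
They satisfy \eqref{hyp:b2} when $\gamma\ge1/2$. For the square root barrier $\gamma=1/2$ of \cite{MGS}, \eqref{hyp:b1} always holds. If moreover $S_\infty=\infty$, then $X_r>0$ by the law of the iterated logarithm, and Theorem \ref{thm:exist} (ii) applies.

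For $\gamma>1/2$, and in particular for the fitted value $0.615$, the barriers are ordered only in the range
$$
\eta(2\gamma-1)\big(s/(qt_0^2)\big)^\gamma<1 .
$$
Let $M_1<M_0$ be any mass such that $S(M_1)$ lies in this range. We may modify $S$ on $(0,M_1)$, keeping \eqref{hyp:S}, so that $S_\infty$ lies in it too. This does not change the law of $X_r$ on $[M_1,M_0]$. Theorem \ref{thm:exist} thus gives trees that are exact for all masses above $M_1$.

\appendix
\section*{Appendix}
\setcounter{section}{1}\setcounter{theorem}{0}

We prove here the property of the function $F^\mu$, defined in \eqref{def:F}, that was used in Section \ref{sec:jump}.

\begin{lemma}\label{lem:F}
Suppose that $\mu\in C^1([0,\infty))$ and that $\sqrt h\,\mu(h)$ is nonnegative and nondecreasing. Then $(F^\mu)^{-2}$ is nondecreasing and concave on $(0,\infty)$.
\end{lemma}

\begin{proof}
Let $B$ be a Brownian motion started from $0$. For $x>0$ we set
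$$
U^\mu(x,h)=\P\Big(x+B_y+\int_0^y\mu>0\ \hbox{ for all }y\le h\Big).
$$
By Girsanov's theorem and Doob's transform, $U^\mu(x,h)=x\,\E[Z_h^\mu(R^x)/R^x_h]$, where $R^x$ is the Bessel process started from $x$. We realize all the $R^x$ as norms of translates of one Brownian motion in $\mathbb R^3$. The variables $1/R_h^x$ are bounded in $L^2$, and the $Z_h^\mu(R^x)$ in every $L^p$ with $p<\infty$. These bounds are locally uniform in $h>0$ and in $\mu\in C^1$. Hence $F^\mu(h)$ is continuous in $(\mu,h)$, and
\begin{equation}\label{limit}
F^\mu(h)=\lim_{x\to0}U^\mu(x,h)/x .
\end{equation}
In particular $F^\mu$ is nonincreasing.

We claim that if $\lambda>1$ and $\mu_1\le\mu_2$ on $[0,\lambda]$, then
\begin{equation}\label{compare}
\frac{U^{\mu_1}(x,\lambda)}{U^{\mu_1}(x,1)}\le\frac{U^{\mu_2}(x,\lambda)}{U^{\mu_2}(x,1)} .
\end{equation}
For $y\in[0,1]$, let
$$
V_y=x+B_y+\int_0^y\mu_1,\qquad c(y)=\int_y^1(\mu_2-\mu_1)\ge0,\qquad \widetilde V=V+c(0).
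$$
The motion with drift $\mu_2$ is $\widetilde V-c$. It survives up to time $1$ when $\widetilde V>c$ on $[0,1]$, and it is then at $\widetilde V_1$.

For two densities, we write $\theta\prec\widetilde\theta$ if $\theta(z')\widetilde\theta(z)\le\theta(z)\widetilde\theta(z')$ for all $z<z'$. We observe $V$ and $\widetilde V$ on a dyadic grid of $[0,1]$. Their densities are ordered in this way after the first step. They have the same Gaussian transition kernels, which are totally positive and so preserve the order \cite{Kar}. The order is also preserved when $\theta$ is multiplied by $1_{z>0}$ and $\widetilde\theta$ by $1_{z>c(y)}$. Letting the mesh tend to $0$, we find that the law of $\widetilde V_1$ given $\{\widetilde V>c\}$ stochastically dominates the law of $V_1$ given $\{V>0\}$. The probability of surviving from time $1$ to time $\lambda$ increases with the position and with the drift. This proves \eqref{compare}.

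By Brownian scaling,
$$
\sqrt h\,F^\mu(\lambda h)=F^{\mu^h}(\lambda),\qquad \mu^h(y)=\sqrt h\,\mu(hy).
$$
By hypothesis, $\mu^h$ is nondecreasing in $h$. So \eqref{limit} and \eqref{compare} show that $F^\mu(\lambda h)/F^\mu(h)$ is nondecreasing in $h$ for every $\lambda>1$. The continuous nondecreasing function $\chi(y)=-2\log F^\mu(e^y)$ is therefore concave.

As $h\to0$ we have $\sqrt hF^\mu(h)\to F^0(1)$. The concave function $\chi(y)-y$ thus has a finite limit at $-\infty$, and so it is nonincreasing. Finally, with right derivatives,
$$
\frac d{dh}F^\mu(h)^{-2}=\chi'(\log h)\,e^{\chi(\log h)-\log h}.
$$
This is a product of two nonnegative nonincreasing functions, and the lemma follows.
\end{proof}

\end{document}
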